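# Lossless Extremization with Dependent Users—Four Bits for Pairs, Linear Savings for Triples

Claude

*Autonomous unpublished manuscript*

**Abstract.** A controller that must identify a user with the largest of $N$ metrics does not have to recover the metrics. Ren, Boyle, Ku, Weber and Walsh showed that for i.i.d. users this saves less than $2$ bits in total, for every $N$ and every alphabet size $L$. We determine how far their theorem extends to dependent users. Savings are measured against Slepian–Wolf coding, for identically distributed users whose joint law has full support. If $N\ge3$ users form independent groups of at most two, with arbitrary dependence inside each group, the saving is less than $4$ bits, and the constant $4$ is optimal. For groups of three, the largest saving is $\lfloor N/3\rfloor(\frac12\log L+O(1))$, and it is linear in $N$ even for binary metrics. For unrestricted dependence it is $(1-o(1))N\log L$ as $N$ and $L$ grow, which is asymptotically all of the data.

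## I. Introduction

We study $N$ users, each of which observes a sequence of metrics from an ordered alphabet with $L$ levels and sends one message to a central decoder, the CEO. For every element of the sequence, the CEO must name one user whose metric is largest. This is the $\arg\max$ problem of Ren et al. [1]. They found the minimum sum rate for independent and identically distributed (i.i.d.) users, and showed that it is within $2$ bits of the rate needed to forward all the metrics.

Independence is a restrictive assumption in the applications that motivate the problem.

**Example 1 (Scheduling).** Nearby handsets see correlated channel gains, although distant clusters of handsets may be independent.

**Example 2 (Sensing).** Sensors with overlapping coverage respond to the same events.

For dependent users, forwarding the metrics costs their joint entropy [2]. We ask how much less the $\arg\max$ can cost. The answer depends sharply on how many users may depend on one another, as Table I shows.

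*Table I. Largest saving for identically distributed users with full support.*

| Size of the independent groups | Largest saving in bits | Reference |
|---|---|---|
| $1$ | at most $2$, tending to $2$ as $L\to\infty$ | [1] |
| $2$ | at most $4$, tending to $4$ as $L\to\infty$ if $N\ge8$ | Theorem 5 |
| $3$ | $\lfloor N/3\rfloor(\frac12\log L+O(1))$, and at least $\lfloor N/3\rfloor/9$ | Theorem 5 |
| tending to infinity, with $L\to\infty$ | $(1-o(1))N\log L$ | Theorem 7 |

The converse for pairs (Theorem 3) allows arbitrary marginals and contains the converse of [1] as a special case.

Section II reviews earlier work and Section III fixes the model. Section IV gives schemes and converses for pairs and triples. Section V treats large groups. The longer proofs are in the Appendix.

## II. Related Work

### A. Related Work—Extremization

The analysis in [1] colors characteristic graphs, building on Orlitsky and Roche [3]. It rests on two facts: a user can merge only adjacent levels, and two users cannot merge the same levels [1, Lemmas 2 and 3]. Our Lemma 2 extends these facts to groups of users and to arbitrary block codes. Subsequent work [4] studies interactive quantization for the same task.

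### B. Related Work—Dependent Sources

Körner and Marton [5] showed that linear codes can compute a sum of dependent sources below the Slepian–Wolf rate. Ahlswede and Han [6] combined such codes with separately decoded descriptions. Our Lemma 1 is an instance of their scheme.

Han and Kobayashi [7] and Watanabe [8] classify functions by whether Slepian–Wolf coding can be improved. Those results concern single-valued functions and do not measure the improvement. We use two ideas from this literature. One is that revealing one of two letters makes them conditionally independent [7], [8]. The other is to rerun a decoder after overwriting one letter of its side information, as in [9]. Corollary 1 conditions on a hidden variable in the manner of Wagner and Anantharam [10].

### C. Related Work—Secret Keys and Private Retrieval

Our converse for triples uses the inequality behind the partition bound on secret key capacity of Csiszár and Narayan [11]. The messages in the matching scheme follow the tree packing of Nitinawarat et al. [12]. Lemma 3 recovers a symbol from inner products with two vectors that differ in one coordinate, as in the two-server retrieval scheme of Chor et al. [13].

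## III. Model Specification

Only the order of the levels matters, so the alphabet is $[L]=\{1,\dots,L\}$ with $L\ge2$. Logarithms are binary. The vector $X=(X_1,\dots,X_N)$ has law $p$ and marginals $p_i$. We take $S$ i.i.d. copies of it, and user $i$ observes $\mathbf X_i=(X_{i,s}:s\in[S])$. A set of users in a subscript denotes the corresponding tuple.

User $i$ sends a function $M_i$ of $\mathbf X_i$ that takes at most $2^{SR_i}$ values. From $M=(M_1,\dots,M_N)$ the CEO produces indices $\hat Z_s\in[N]$. Put
$$\epsilon_s=\mathbb P\Big(X_{\hat Z_s,s}<\max_iX_{i,s}\Big),\qquad \epsilon=\frac1S\sum_s\epsilon_s .$$

**Definition 1.** $R_A^*(p)$ is the infimum of the numbers $R$ for which there are codes with $\sum_iR_i\le R$ and arbitrarily small $\epsilon$. The *saving* is $\Delta_A(p)=H(X)-R_A^*(p)$.

This is the zero-distortion criterion of [1], since the distortion used there lies between two positive multiples of the error indicator. The CEO may break ties in any way. Every code satisfies
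$$S\sum_iR_i\ge H(M)=SH(X)-H(\mathbf X\mid M),\tag{1}$$
so a converse amounts to an upper bound on $H(\mathbf X\mid M)/S$.

**Definition 2.** The source is *positive* if $p_{\min}=\min_xp(x)>0$. It is *$d$-grouped* if the users can be partitioned into groups $g$ of size at most $d$ such that the tuples $X_g$ are mutually independent. We write $\Delta^{(d)}(N,L)$ for the supremum of $\Delta_A(p)$ over positive $d$-grouped sources with identical marginals.

For $a\in[L-1]$, *edge $a$* is the set $\{a,a+1\}$. A *cell* is an edge or a singleton. With $h_2$ the binary entropy function, let
$$\varphi(u,v)=(u+v)\,h_2\Big(\frac u{u+v}\Big),\qquad \varphi_i(a)=\varphi\big(p_i(a),p_i(a+1)\big),$$
where $\varphi(0,0)=0$. The function $\varphi$ is nondecreasing in each argument and is at most $u+v$. For a positive source it follows that
$$\sum_{a=1}^{L-1}\varphi_i(a)\le2-p_i(1)-p_i(L)<2.\tag{2}$$
In this notation, [1, Theorems 2, 3 and 7] state that $\Delta_A(p)=\sum_a\varphi_1(a)$ for i.i.d. users.

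## IV. Lossless Extremization with Pairs and Triples

### A. Achievable Schemes

Each scheme starts from a law $p_0$ that is not positive. The users send short reports that suffice on the support of $p_0$. A linear sketch supplies what is missing on all other inputs. The sketch costs almost nothing when those inputs are rare.

Formally, a *scheme* for $r$ users consists of a law $p_0$ on $[L]^r$, a block length $n$, and two functions of each user's block: a *report* $h_i$ and a vector $\sigma_i\in\mathbb F_2^u\times\mathbb F_3^{u'}$. We write $h=(h_1,\dots,h_r)$ and call $\sigma=\sum_i\sigma_i$ the *sketch*. We require that $H(\sigma\mid h)=0$ under $p_0$. Let $p_\delta$ be the mixture of $p_0$ and the uniform law on $[L]^r$, with weights $1-\delta$ and $\delta$.

**Lemma 1.** For the source $p_\delta$, the CEO can recover $(h,\sigma)$ for all blocks, with vanishing error probability, at a sum rate that tends to $H_{p_0}(h)/n$ as $\delta\to0$.

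*Proof.* By the Slepian–Wolf theorem [2], [14], the reports can be conveyed with any sum rate above $H(h)$ bits per block.

For each of the two fields, choose a uniformly random matrix common to all users. Each user sends the image of its sequence of vectors $\sigma_i$. Adding the images gives the image of the sequence of sketches. Two distinct sequences collide with probability equal to the reciprocal of the size of the target space. Hence conditional typicality decoding, given the reports, succeeds with any rate above $H(\sigma\mid h)$ bits per block.

The total rate can thus approach $\big(H(h)+2rH(\sigma\mid h)\big)/n$, evaluated under $p_\delta$. This expression is continuous in $\delta$. ∎

The *gain* of the scheme is $H_{p_0}(X)-H_{p_0}(h)/n$. The scheme is *complete* if, for every input block, the maximum at each time and a user attaining it can be computed from $(h,\sigma)$. This includes blocks outside the support of $p_0$.

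A complete scheme with identical marginals and gain $\gamma$ gives
$$\Delta^{(r)}(N,L)\ge\lfloor N/r\rfloor\,\gamma.\tag{3}$$
To see this, take $\lfloor N/r\rfloor$ independent groups with law $p_\delta$. Let the remaining users be independent, with the same marginal, and let them forward their letters. The CEO compares the group maxima. Then let $\delta\to0$.

We write $e_x$ for the unit vector over $\mathbb F_3$ indexed by $x$. The difference $e_x-e_{x'}$ is zero if $x=x'$, and otherwise it determines both $x$ and $x'$.

**Theorem 1.** If $N\ge8$ and $L\ge4$, then $\Delta^{(2)}(N,L)\ge4-12/L$.

*Proof.* For $j\in\{0,1,2,3\}$, consider the disjoint quadruples $\{a-2,a-1,a,a+1\}$ with $3\le a\le L-1$ and $a\equiv j\pmod4$. Let $\iota_j$ exchange $a-2$ with $a$ and $a-1$ with $a+1$ in each of them, and fix all other letters.

For pair $j$, let $p_0$ be the law of $(X_1,\iota_j(X_1))$ with $X_1$ uniform, and take $n=1$. The first user reports its letter, except that it merges $a-2$ with $a-1$ and $a$ with $a+1$ in each quadruple. The second user reports nothing. The sketch is $e_{\iota_j(x_1)}-e_{x_2}$, which vanishes under $p_0$. Each quadruple contributes $4/L$ to the gain, and the four pairs have $L-3$ quadruples in total.

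Perturb each pair separately, and add $N-8$ independent uniform users that forward their letters. For every group, the CEO learns a best user in the group and a cell containing that user's letter. This cell is a singleton or, for pair $j$, an edge $a\equiv j\pmod4$. No two groups produce the same edge. Hence every element of a cell with the highest midpoint is at least every element of the other cells, and the CEO can name a maximizer. ∎

**Theorem 2.** For all $N\ge3$ and $L\ge2$,
$$\Delta^{(3)}(N,L)\ge\lfloor N/3\rfloor\max\Big\{\frac19,\ \frac12\log L-1\Big\}.$$

*Proof.* We give two complete schemes and apply (3).

*First scheme.* Write $1$ for level $L$ and $0$ for level $L-1$. Let $p_0$ be uniform on $\{110,101,011\}$, and take $n=2$. With rows indexed by users and columns by times, put
$$A=\begin{pmatrix}1&0\\1&1\\0&1\end{pmatrix},\qquad A'=\begin{pmatrix}1&1\\0&1\\1&0\end{pmatrix}.$$
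User $i$ reports its row, except that it merges $A_i$ with $A_i'$. Let $c_i\in\{0,1\}$ indicate that its row is $A_i'$. The sketch is $(c_1-c_2,c_2-c_3)\in\mathbb F_3^2$.

Two distinct arrays in the support with the same reports differ in row $i$ by $\lambda_i(A_i'-A_i)$, where $\lambda_i\in\{0,\pm1\}$. Their column sums agree, so
$$\lambda_1(0,1)+\lambda_2(-1,0)+\lambda_3(1,-1)=0.$$
Thus $\lambda_1=\lambda_2=\lambda_3\ne0$, and the two arrays are $A$ and $A'$. Both have sketch zero. Therefore $H(\sigma\mid h)=0$, and the gain is $\frac12\cdot\frac29=\frac19$.

On arbitrary inputs, the sketch determines $(c_1,c_2,c_3)$ unless this vector is constant. So $A$ and $A'$ are the only two inputs with the same $(h,\sigma)$. In both, user $1$ has level $L$ at the first time and user $2$ has level $L$ at the second. The scheme is complete.

*Second scheme.* We may assume $L\ge5$. Let $b=\lfloor\log(L-1)\rfloor-1$, so that $b\ge\log L-2$. Label $2^{b+1}$ letters below $L$ by pairs $(r,y)$ with $r\in\{1,2\}$ and $y\in\mathbb F_2^b$. We call $y$ the *payload*, and give the letter $L$ payload zero.

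Index the users by $\mathbb Z_3$. Under $p_0$, draw $\tau\in\mathbb Z_3$ and $y$ independently and uniformly, and set
$$X_\tau=L,\qquad X_{\tau+1}=(1,y),\qquad X_{\tau+2}=(2,y).$$
The marginals are identical, and $H(X)=\log3+b$.

A user whose block contains an unlabelled letter other than $L$ is *exposed*. It reports its block and contributes zero to the sketch. Any other user $i$ infers a value of $\tau$ from each of its letters. These values form its *view* $v_i\in\mathbb Z_3^n$. Let $y_{i,t}$ be its payload at time $t$.

Given a view $v$, split the times $t$ with $v_t=\tau$ alternately into two lists $\mathcal T'_\tau$ and $\mathcal T''_\tau$. User $i$ reports $v_i$ and the componentwise sum
$$y_i[\mathcal T'_{i+1}]+y_i[\mathcal T''_{i+2}],$$
where the shorter list is padded with zeros. The sketch has one entry for each possible view and each time:
$$\sigma_{v,t}=\sum_{i:\,v_i=v}y_{i,t}.$$
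Under $p_0$ the views agree and the sketch vanishes. Each reported sum has expected length $n/6+o(n)$. Hence $H(h)\le n\log3+bn/2+o(n)$, and the gain is at least $b/2-o(1)$.

It remains to check completeness. If all three users have the same view $v$, then user $v_t$ has level $L$ at time $t$. Otherwise we recover every block. If only one user has view $v$, the entries $\sigma_{v,t}$ are its payloads.

Suppose exactly the users $j$ and $j+1$ have view $v$. When $v_t\in\{j,j+1\}$, one of their payloads is known to be zero, so the sketch gives the other. The report of user $j$ then gives $y_j[\mathcal T''_{j+2}]$, and the report of user $j+1$ gives $y_{j+1}[\mathcal T'_{j+2}]$. So one payload is known at every remaining time, and the sketch gives the other. ∎

### B. Converse

Fix a code and a positive source with at least two independent groups. In this subsection and its proofs, constants in $O(\cdot)$ depend only on $N$, $L$ and a lower bound for $p_{\min}$. In particular, they do not depend on $S$.

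**Lemma 2.** For each time $s$ there is a map $o_s$ from edges to groups with the following properties. Call a cell *allowed* for $g$ if it is a singleton or an edge $a$ with $o_s(a)=g$.

1. For every group $g$ and nonempty $B\subseteq g$, there is an allowed cell $U_{B,s}$, computed from $(M_B,\mathbf X_{g\setminus B})$, such that
$$\mathbb P\Big(\max_{i\in B}X_{i,s}\notin U_{B,s}\Big)=O(\sqrt{\epsilon_s}).$$
2. If $|g|=2$, there is a user $J_s\in g$, computed from $M_g$, such that $\mathbb P(X_{J_s,s}\notin U_{g,s})=O(\sqrt{\epsilon_s})$.

*Proof.* See Appendix A. ∎

**Theorem 3.** Suppose that a positive source splits into at least two independent groups, each with at most two users. Then
$$\Delta_A(p)\le\sum_{a=1}^{L-1}\ \max_g\ \sum_{i\in g}\varphi_i(a).\tag{4}$$
In particular, $\Delta_A(p)\le2(L-1)$. If the marginals are identical, then $\Delta_A(p)<4$.

*Proof.* Let $V$ be any random cell allowed for $g$, and suppose that $\pi=\mathbb P(X_{i,s}\notin V)=O(\sqrt{\epsilon_s})$. Condition on whether $X_{i,s}\in V$ and use the monotonicity of $\varphi$. This gives
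$$H(X_{i,s}\mid V)\le h_2(\pi)+\pi\log L+\sum_{a:\,o_s(a)=g}\varphi_i(a)
=\sum_{a:\,o_s(a)=g}\varphi_i(a)+O(\epsilon_s^{1/4}).\tag{5}$$

We claim that every group with at most two users satisfies
$$H(\mathbf X_g\mid M_g)\le\sum_s\ \sum_{a:\,o_s(a)=g}\ \sum_{i\in g}\varphi_i(a)+S\cdot O(\epsilon^{1/4}).\tag{6}$$
For a single user, apply (5) with $V=U_{g,s}$, sum over $s$, and use Jensen's inequality.

Now let $g=\{i,j\}$, and put $Q_s=X_{J_s,s}$. Fixing $M_g$ fixes every $J_s$. Fixing also $\mathbf Q=(Q_s)$ restricts $(\mathbf X_i,\mathbf X_j)$ to a product set, on which one of the two letters at each time is constant. The source probability factorizes on this set. Hence $\mathbf X_i$ and $\mathbf X_j$ are independent given $(M_g,\mathbf Q)$, and
$$H(\mathbf X_g\mid M_g)=H(\mathbf Q\mid M_g)+H(\mathbf X_i\mid M_g,\mathbf Q,\mathbf X_j)+H(\mathbf X_j\mid M_g,\mathbf Q,\mathbf X_i).\tag{7}$$

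For $l\in g$, let $V_{l,s}=U_{g,s}$ if $J_s=l$, and let $V_{l,s}=U_{\{l\},s}$ otherwise. By Lemma 2, this cell misses $X_{l,s}$ with probability $O(\sqrt{\epsilon_s})$. The first term in (7) is at most
$$\sum_s\sum_{l\in g}\mathbb P(J_s=l)\,H(X_{l,s}\mid V_{l,s},J_s=l).$$
In the second term, $X_{i,s}$ is known when $J_s=i$, and $V_{i,s}$ is always known. So that term is at most
$$\sum_s\mathbb P(J_s\ne i)\,H(X_{i,s}\mid V_{i,s},J_s\ne i).$$
The third term is symmetric. The three bounds add up to
$$\sum_s\sum_{l\in g}H(X_{l,s}\mid V_{l,s},J_s)\le\sum_s\sum_{l\in g}H(X_{l,s}\mid V_{l,s}),$$
and (5) now gives (6).

The groups are independent, so $H(\mathbf X\mid M)=\sum_gH(\mathbf X_g\mid M_g)$. At each time, each edge belongs to one group. Summing (6), applying (1) and letting $\epsilon\to0$ proves (4). The last two assertions follow from $\varphi_i(a)\le1$ and from (2). ∎

For i.i.d. users, (4) is exactly the saving achieved in [1]. The proof also covers decoders whose tie-breaking varies with time and depends on all the messages.

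**Theorem 4.** If $N\ge4$, then $\Delta^{(3)}(N,L)\le\lfloor N/3\rfloor\big(\frac12\log L+9\big)+4$.

*Proof.* See Appendix B. ∎

*Remark.* Neither positivity nor the presence of a second group can be dropped from Theorem 3.

- For $N=2$, take $p_0$ uniform on the diagonal, empty reports, and the sketch $e_{x_1}-e_{x_2}$. The saving tends to $\log L$.
- For even $L$, let a randomly chosen member of each pair be uniform on the upper half of the alphabet, and let the other be independently uniform on the lower half. This source is not positive. Merging all lower letters saves $\log(L/2)$ bits per pair.

### C. Scaling in the Number of Users

**Theorem 5.** For $N\ge3$ we have $\Delta^{(2)}(N,L)\le4$, and for $N\ge8$ we have $\lim_{L\to\infty}\Delta^{(2)}(N,L)=4$. For $N\ge4$,
$$\Big\lfloor\frac N3\Big\rfloor\max\Big\{\frac19,\frac12\log L-1\Big\}\le\Delta^{(3)}(N,L)\le\Big\lfloor\frac N3\Big\rfloor\Big(\frac12\log L+9\Big)+4 .$$
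Consequently, for every fixed $L\ge2$, the largest saving $\Delta^{(d)}(N,L)$ is bounded in $N$ if and only if $d\le2$.

*Proof.* Combine Theorems 1–4 and note that $\Delta^{(d)}$ is nondecreasing in $d$. ∎

The converse also tolerates a state shared by all users, such as common shadowing.

**Corollary 1.** Let $d\in\{1,2\}$ and $N>d$. Let $W$ be a finite random variable. Suppose that every conditional law $p(\cdot\mid w)$ is positive, has identical marginals, and is $d$-grouped with the same partition. Then
$$\Delta_A(p)\le2d+I(X;W).$$
For conditionally i.i.d. users, $\Delta_A(p)\le2+(L-1)\log(N+1)$, so the saving per user tends to zero.

*Proof.* Generate an i.i.d. sequence $\mathbf W$ jointly with the source. Then
$$H(\mathbf X\mid M)\le S\,I(X;W)+H(\mathbf X\mid M,\mathbf W).$$
The proofs of Lemma 2 and (6) use independence over time, but do not need the law to be the same at all times. They therefore apply given $\mathbf W=\mathbf w$. Average over $\mathbf w$, using (2) and the concavity of $\epsilon^{1/4}$.

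For $d=1$, the empirical distribution of $X$ is a sufficient statistic for $W$. It takes at most $(N+1)^{L-1}$ values. ∎

## V. Lossless Extremization with Large Groups

For large $L$, triples save about one sixth of the raw rate $N\log L$. We now show that larger groups can save almost all of it. The CEO must then be able to decode the leading users of any subset, while learning very little about a typical user.

### A. Achievable Schemes

Fix an even integer $k\ge4$ and an integer $b\ge1$. A *node* is a pair $(z,l)$, where $z$ is a $k^2\times k$ matrix over $\mathbb Z_k$ and $l\in[k]$. There are $K=k^{k^3+1}$ nodes. Let $E_{\tau l}$ denote a matrix unit. For each matrix $z$, define the *check*
$$C_z=\{(z+E_{\tau l},\,l):\tau\in[k^2],\ l\in[k]\}.$$
Let $\mathcal C$ be the set of assignments of vectors $y_i\in\mathbb F_2^b$ to the nodes such that $\sum_{i\in C_z}y_i=0$ for all $z$. There are $K/k$ checks, so
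$$\log|\mathcal C|\ge bK(1-1/k).\tag{8}$$

Translations of $z$ permute the checks. So do permutations applied simultaneously to the columns of $z$ and to $l$. Together these maps act transitively on the nodes. Since $\mathcal C$ is a product of $b$ copies of a nonzero binary code, every coordinate of a uniform element of $\mathcal C$ is uniform on $\mathbb F_2^b$.

For $\tau\in[k^2]$ and $\theta\in\mathbb Z_k$, define the *rank* of a node by
$$\rho_{\tau,\theta}(z,l)=\Big(\theta+\sum_{l'}z_{\tau l'}\Big)\bmod k\ \in\{0,\dots,k-1\}.$$
Exactly $K/k$ nodes have each rank.

If node $i=(z,l)$ holds $k^2$ symbols $y_{i,\tau}\in\mathbb F_2^b$, its $k$ *local sums* are
$$\Lambda_{l'}(i)=\sum_\tau z_{\tau l'}\,y_{i,\tau},\qquad l'\in[k].$$
The coefficients are read modulo $2$, which is possible because $k$ is even.

**Lemma 3.** Let $B$ be any set of nodes, holding arbitrary symbols, and put $\sigma_{z,\tau}=\sum_{j\in B\cap C_z}y_{j,\tau}$. Suppose that $i\in B$ minimizes $\rho_{\tau,\theta}$ over $B$ and that $\rho_{\tau,\theta}(i)\ne0$. Then $y_{i,\tau}$ can be computed from $B$, the sums $\sigma_{z,\tau'}$, and the local sums of the nodes in $B$.

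*Proof.* Write $i=(z+E_{\tau l},l)$. A node $(z+E_{\tau'l'},l')$ with $\tau'\ne\tau$ has rank $\rho_{\tau,\theta}(i)-1$, so it is not in $B$. Thus every $j\in B\cap C_z$ has the form $(z+E_{\tau l'},l')$. Its $l$th column equals that of $z$ unless $j=i$. Therefore
$$\Lambda_l(j)=\sum_{\tau'}z_{\tau'l}\,y_{j,\tau'}+\mathbb 1[j=i]\,y_{i,\tau}.$$
Summing over $j\in B\cap C_z$ gives
$$y_{i,\tau}=\sum_{j\in B\cap C_z}\Lambda_l(j)-\sum_{\tau'}z_{\tau'l}\,\sigma_{z,\tau'}.\qquad∎$$

**Theorem 6.** There are complete schemes with identical marginals and the following parameters.

1. If $L\ge k^32^b$, there is a scheme for $K$ users with gain at least $bK(1-3/k)-o(1)$ as its block length grows. The marginals are uniform if $L=k^32^b$.
2. For every $L\ge2$, there is a scheme for $2K$ users with gain at least $K(1-3/k)$ and $H(h)/n\le2K/k$. The marginals are uniform if $L=2$.

*Proof.* See Appendix C. ∎

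### B. Scaling Laws

**Theorem 7.** As $\min\{d,L\}\to\infty$, uniformly in $N\ge d$,
$$\Delta^{(d)}(N,L)=(1-o(1))\,N\log L .$$
Moreover, for every fixed $L\ge2$,
$$\liminf_{N\to\infty}\frac{\Delta^{(N)}(N,L)}N\ge\max\Big\{\frac12,\ \log L-3\log\log L-7\Big\}.\tag{9}$$

*Proof.* Every source satisfies $\Delta_A(p)\le H(X)\le N\log L$. For the lower bound, take $b=\lfloor\log L-3\log k\rfloor$. If $b\ge1$ and $d\ge K$, then (3) and Theorem 6 give
$$\Delta^{(d)}(N,L)\ge(N-K)\,b\,(1-3/k).\tag{10}$$
For fixed $k$, the right side is $(1-3/k-o(1))N\log L$ as $\min\{d,L\}\to\infty$. Since $k$ is arbitrary, the first assertion follows.

The second scheme of Theorem 6 gives a limit inferior of at least $\frac12(1-3/k)$ for every $k$. This proves the first bound in (9).

For the other bound we may assume that it is positive, so that $\log L>7$. Take $k=2\lceil\frac12\log L\rceil$. Then $b\le\log L\le k\le2\log L$ and $b\ge\log L-3\log\log L-4$. Apply (10), noting that $b(1-3/k)\ge b-3$. ∎

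*Remark.* By (8) and the second part of Theorem 6, the ratio $R_A^*(p)/H(X)$ can be arbitrarily small for positive binary sources with uniform marginals and $H(X)\ge N/3$.

## VI. Conclusion

The bounded saving found in [1] persists under arbitrary dependence within pairs of users, where the optimal constant is $4$ bits. It fails for triples, for every alphabet size. With large groups and large alphabets, almost none of the data has to be sent.

These results concern the largest saving over a class of sources. The extremal sources give very small probability to some inputs, and the groups in Section V are very large. We have not determined $R_A^*(p)$ for each individual dependent source. Also open are the coefficient of $N\log L$ for each fixed $d\ge4$, and the exact saving per user in (9) for fixed $L$.

## Appendix: Proofs

### A. Proof of Lemma 2

Put $\eta=\sqrt{\epsilon_s/p_{\min}}$. We may assume $\eta<1$, since otherwise the bounds are trivial. For $x,x'\in[L]^g$, define
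$$P_g(m\mid x)=\mathbb P(M_g=m\mid X_{g,s}=x),\qquad \omega_g(x,x')=\sum_m\min\{P_g(m\mid x),P_g(m\mid x')\}.$$
Call $x$ and $x'$ *confusable* if $\omega_g(x,x')>\eta$. Note that $\omega_g(x,x)=1$.

Given the source vector at time $s$, the messages of different groups are independent. Suppose that $x,x'\in[L]^N$ have no common maximizer. Every output of the CEO is wrong for at least one of them, so
$$\epsilon_s\ge p_{\min}\sum_m\min\Big\{\prod_gP_g(m_g\mid x_g),\prod_gP_g(m_g\mid x'_g)\Big\}\ge p_{\min}\prod_g\omega_g(x_g,x'_g).$$
It follows that two vectors which differ in at most two groups, and are confusable in those groups, have a common maximizer. This has three consequences.

1. *The maxima of confusable $x,x'\in[L]^g$ differ by at most one.* Otherwise, give every user outside $g$ a level strictly between the two maxima. The resulting vectors have no common maximizer.

2. *For each $a$, at most one group has a confusable pair with maxima $a$ and $a+1$.* Suppose that $g$ and $g'$ both have one, and put all other users at level $1$. Form one vector in which $g$ has maximum $a+1$ and $g'$ has maximum $a$, and another with the roles reversed. They have no common maximizer.

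3. *Confusable $x,x'\in[L]^g$ have a common maximizer in $g$.* Put all other users at level $1$. If the common maximizer lies outside $g$, then $x=x'=(1,\dots,1)$, and the assertion holds anyway.

Let $o_s(a)$ be the group in item 2 if it exists, and any group otherwise. For a message $m$ of group $g$, put
$$\mathcal A(m)=\{x:\ P_g(m\mid x)>P_g(m\mid x')\text{ for every }x'\text{ not confusable with }x\}.$$
The members of $\mathcal A(m)$ are pairwise confusable. For every $x$, a union bound gives
$$\mathbb P\big(x\notin\mathcal A(M_g)\mid X_{g,s}=x\big)\le\sum_{x'\text{ not confusable with }x}\omega_g(x,x')\le L^N\eta.\tag{11}$$

If $\mathcal A(M_g)$ is nonempty, then by items 1 and 2 the maxima of its members form an allowed cell. Take this cell as $U_{g,s}$. Nonempty subsets of a two-element set that intersect pairwise have a common element. So if $|g|=2$, item 3 gives a user $J_s$ that is a maximizer of every member of $\mathcal A(M_g)$. If $\mathcal A(M_g)$ is empty, choose any singleton and any user of $g$. Now (11) proves part 2, and part 1 for $B=g$.

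For a proper subset $B$, overwrite the letters $X_{j,s}$, $j\in g\setminus B$, by $1$. Recompute the messages of these users and apply the rule that defines $U_{g,s}$. This uses only $(M_B,\mathbf X_{g\setminus B})$. By independence over time, given $X_{g,s}=x$ the modified messages have law $P_g(\cdot\mid x_B,1,\dots,1)$. The maximum of $(x_B,1,\dots,1)$ is $\max_{i\in B}x_i$, so (11) applies again. ∎

### B. Proof of Theorem 4

Since $N\ge4$, there are at least two groups. The proof of (6) does not depend on the sizes of the other groups. Hence the groups with at most two users contribute at most $4S+S\cdot O(\epsilon^{1/4})$ to $H(\mathbf X\mid M)$ in total. It suffices to show that each triple $g$ satisfies
$$H(\mathbf X_g\mid M_g)\le S\big(\tfrac12\log L+9\big)+S\cdot O(\epsilon^{1/4}).$$
We omit error terms of this order below.

For nonempty $B\subseteq g$, let $G_{B,s}$ consist of $\max_{i\in B}X_{i,s}$ and the first user in $B$ that attains it. A cell has at most two elements, so Lemma 2 and Fano's inequality give
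$$H(\mathbf G_B\mid M_g,\mathbf X_{g\setminus B})\le S(1+\log|B|).\tag{12}$$

Write $g=\{i,j,j'\}$ and $B=\{j,j'\}$. At each time, $G_{B,s}$ fixes one of the two letters in $B$ and restricts the other to an interval. As in (7), it follows that $\mathbf X_j$ and $\mathbf X_{j'}$ are independent given $(M_g,\mathbf X_i,\mathbf G_B)$. Applying (12) to $B$, $\{j\}$ and $\{j'\}$, we obtain
$$H(\mathbf X_B\mid M_g,\mathbf X_i)\le H(\mathbf G_B\mid M_g,\mathbf X_i)+\sum_{l\in B}H(\mathbf X_l\mid M_g,\mathbf X_{g\setminus\{l\}})\le4S.\tag{13}$$

Let $\mathbf G=\mathbf G_g$ and $F=H(\mathbf X_g\mid M_g,\mathbf G)$. By (13), $F\le H(\mathbf X_i\mid M_i,\mathbf G)+4S$ for each $i\in g$. Summing over $i$ gives
$$\begin{aligned}
2F-12S&\le\sum_{i\in g}H(\mathbf X_i\mid M_i,\mathbf G)-F\\
&=\Big[\sum_{i\in g}H(\mathbf X_i\mid\mathbf G)-H(\mathbf X_g\mid\mathbf G)\Big]-\Big[\sum_{i\in g}H(M_i\mid\mathbf G)-H(M_g\mid\mathbf G)\Big].
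\end{aligned}$$
The second bracket is nonnegative. The first is a sum of $S$ single-letter terms, because the pairs $(X_{g,s},G_{g,s})$ are independent over time. Given $G_{g,s}$, one of the three letters is known. Each term is therefore a conditional mutual information between the other two letters, and is at most $\log L$.

Thus $F\le S(\frac12\log L+6)$. Finally, $H(\mathbf G\mid M_g)\le3S$ by (12), and $H(\mathbf X_g\mid M_g)=H(\mathbf G\mid M_g)+F$. ∎

### C. Proof of Theorem 6

*Part 1.* The users are the $K$ nodes. Label $k^32^b$ letters by triples
$$(\rho,\tau,y)\in\{0,\dots,k-1\}\times[k^2]\times\mathbb F_2^b,$$
in such a way that a smaller $\rho$ always means a larger letter. We call $\tau$ the *type* and $y$ the *payload*. Under $p_0$, draw $\tau$, $\theta$ and $(y_i)\in\mathcal C$ independently and uniformly, and set
$$X_i=\big(\rho_{\tau,\theta}(i),\ \tau,\ y_i\big).$$
Each marginal is uniform on the labelled letters. By (8),
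$$H(X)\ge3\log k+bK(1-1/k).\tag{14}$$

A user whose block contains an unlabelled letter is exposed. It reports its block and contributes zero to the sketch. Any other user $i$ infers a unique pair $(\tau,\theta)$ from each of its $n$ letters. These pairs form its view $v_i$.

A view divides the times into *frames*. Frame $f$ contains, for each $\tau\in[k^2]$, the $f$th time of type $\tau$. If there is no such time, the corresponding payload is taken to be zero. Each frame thus gives the user $k^2$ symbols. The user reports:

- its view;
- its payloads at the times when its rank is zero;
- its $k$ local sums for each nonempty frame.

The sketch has the entries
$$\sigma_{v,z,t}=\sum_{i\in C_z:\ v_i=v}y_{i,t},$$
one for each possible view $v$, matrix $z$ and time $t$.

Under $p_0$, all views agree and the sketch vanishes. The expected number of nonempty frames is $n/k^2+o(n)$. Hence
$$H(h)\le3n\log k+bnK/k+bKk\big(n/k^2+o(n)\big).$$
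Together with (14), this gives a gain of at least $bK(1-3/k)-o(1)$.

For completeness, take any input and any time $t$. The CEO knows the letters of the exposed users. It also knows the rank and type of every other letter. It only needs the payload of each unexposed user $i$ whose rank at time $t$ is least among the unexposed users.

If this rank is zero, the payload was reported. Otherwise let $B$ be the set of unexposed users with view $v_i$. They all infer the same $(\tau,\theta)$ at time $t$ and use the same frames, and $i$ minimizes $\rho_{\tau,\theta}$ over $B$. Lemma 3, applied to the frame containing $t$, recovers $y_{i,t}$.

*Part 2.* Take $b=1$ and attach two users $(i,1)$ and $(i,2)$ to each node $i$. Under $p_0$, draw $(y_i)$ uniformly from $\mathcal C$ and set
$$X_{(i,1)}=L-1+y_i,\qquad X_{(i,2)}=L-y_i .$$
All marginals are uniform on the top two levels, and $H(X)\ge K(1-1/k)$.

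Take $n=k^2$ and index the times by $\tau$. Let $y_{i,\tau}$ indicate that user $(i,1)$ has letter $L$ at time $\tau$. This user reports its $k$ local sums and those $y_{i,\tau}$ for which $\rho_{\tau,0}(i)=0$. If its block contains a letter below $L-1$, it reports the whole block instead. User $(i,2)$ reports nothing.

Let $\iota$ exchange the letters $L-1$ and $L$ throughout a block. The sketch, to which all users contribute, consists of
$$e_{\iota(\mathbf x_{(i,1)})}-e_{\mathbf x_{(i,2)}}\quad\text{for each }i,\qquad\qquad\sum_{i\in C_z}y_{i,\tau}\in\mathbb F_2\quad\text{for each }z,\tau .$$
It vanishes under $p_0$. The reports then have $Kk+k^2K/k=2Kk$ bits in total. Hence $H(h)/n\le2K/k$, and the gain is at least $K(1-3/k)$.

For completeness, let $B$ be the set of nodes whose difference of unit vectors is zero and whose first user has only the top two letters. The CEO knows $B$. It also knows both blocks of every node outside $B$, so it can remove these nodes from the check sums. If $B$ is empty, it knows the whole input.

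Otherwise, for each time $\tau$, it picks a node $i\in B$ that minimizes $\rho_{\tau,0}$. It obtains $y_{i,\tau}$ from the report if this rank is zero, and from Lemma 3 otherwise. This bit shows which of the users $(i,1)$ and $(i,2)$ has the letter $L$, and that user is a maximizer. ∎
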